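# A SHORT PROOF THAT THE DOUBLED-DELTA MOVE GENERATES S-EQUIVALENCE

Claude

*Autonomous unpublished manuscript*

**Abstract:** Naik and Stanford proved that the doubled-delta move generates S-equivalence of knots. We give a proof that needs no braid groups, band sums of Hopf links, or claspers. It rests on one observation: up to delta moves, a tangle diagram is determined by the order and the signs of those crossings which are first met from below. What remains is to sort a list.

Knots are smooth and oriented, lie in the oriented three-sphere, and are identified when they are ambient isotopic. A Seifert surface for a knot is a compact connected oriented surface $F\subset S^3$ with that knot as its oriented boundary. Its Seifert form is the pairing $V(x,y)=\operatorname{lk}(x^+,y)$ on $H_1(F)$, where $x^+$ is the push-off of $x$ to the positive side of $F$. Any matrix of this form is a Seifert matrix of the knot. We call two knots *S-equivalent* if they are joined by a finite chain of knots in which neighbors share a Seifert matrix. The last proof in this note shows that the two ends of such a chain then share a Seifert matrix themselves, so both definitions used in [11] are covered.

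The traditional definition, which goes back to Trotter [15], relates Seifert matrices by congruences, enlargements and reductions, and it gives the same relation on knots. See Kawauchi [7] for background. Gee [4] compares the definitions and extends the theorem below to links. Garoufalidis and Rozansky [3] give a version for knots in homology spheres.

Suppose that a disk meets a diagram in three strands which cross pairwise once, forming a triangle. A *triangle move* pushes one strand across the crossing of the other two, keeping the same strand on top in each pair. If one strand lies over both of the others, this is the third Reidemeister move. Otherwise the strands lie over one another cyclically, and it is the *delta move*. Replacing each strand of a delta move by the two oppositely oriented edges of a flat band gives the *doubled-delta move*.

The choice of orientation on each pair of edges is immaterial, since a band can be turned over inside the disk. It is also immaterial which of the two mirror-image delta moves is taken as the definition. To see this, put two strands on the coordinate axes and let the third be $y=c-x$, with $c$ falling from $1$ to $-1$. Using $y=c+x-x^3$ instead makes the same change by two second Reidemeister moves and the mirror-image delta move.

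**Theorem A** (Naik and Stanford [11]). *Two knots are S-equivalent exactly when one can be changed into the other by isotopies and doubled-delta moves.*

Every Seifert matrix reduces to a nonsingular one, possibly empty [15], whose size is the breadth of the Alexander polynomial. So the following consequence, also from [11], is immediate.

**Corollary B.** *The knots obtained from the unknot by doubled-delta moves are precisely those with Alexander polynomial $1$.*

We follow Naik and Stanford in reducing Theorem A to a statement about the cores of the bands of a Seifert surface. Like them, we use one textbook fact:

(S) *If $F$ and $F'$ are compact connected oriented surfaces, each with one boundary circle, then every isomorphism $H_1(F)\to H_1(F')$ preserving intersection numbers is induced by an orientation-preserving diffeomorphism.*

After the boundaries are capped with disks, this is the surjectivity of the symplectic representation of the mapping class group [2, Theorem 6.4].

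A *tangle diagram* will mean a diagram of $n$ numbered, oriented arcs in a round disk $D$, with distinct endpoints on $\partial D$. In any two diagrams that we compare, the $i$th arcs have the same initial point and the same terminal point. Diagrams are *delta-equivalent* if they are related by planar isotopies fixing $\partial D$, Reidemeister moves and delta moves. For $i<j$, let $\ell_{ij}$ be the sum of the signs of the crossings at which arc $j$ passes over arc $i$. For a string link these are the linking numbers.

**Theorem C.** *The numbers $\ell_{ij}$ are a complete invariant of tangle diagrams up to delta-equivalence.*

The difficulty of Theorem A lies here. The corresponding result for links is due to Matveev [8] and to Murakami and Nakanishi [10]. Naik and Stanford prove it for string links. They find normal generators for the commutator subgroup of the pure braid group, represent a string link by a pure braid on many more strands, and eliminate the linking numbers of that braid. The other standard method uses band sums of Hopf links, or equivalently claspers [6, 9, 14]. It needs a collection of local deformations to unlink, untwist, reorder and cancel the connecting bands. The proof below replaces all of this by a straight-line homotopy and three operations on words, each effected by a single Reidemeister or delta move.

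The ingredients have precedents in virtual knot theory. Descending diagrams with prescribed double points are used by Goussarov, Polyak and Viro [5]. The closest precedent for our Lemma D is Nelson's paper [13], which replaces virtual crossings by descending ones and meets the delta move as an obstacle to turning virtual isotopies into classical ones. Sorting Gauss diagrams is the method of Nelson [12] for the forbidden moves, and of Audoux, Bellingeri, Meilhan and Wagner [1] for welded string links. The contribution of this note is to combine these ideas into a proof of Theorem C, and hence of Theorem A. No result about virtual knots is used.

*Proof of Theorem A:* Suppose first that $K'$ comes from $K$ by one doubled-delta move, performed in a ball. As in [11], we construct a Seifert surface for $K$ which meets the ball in just the three bands of the move.

Identify the complementary ball with $D\times[-1,1]$ so that the ends of the bands are arcs of $\partial D\times\{0\}$. These arcs close up the outside part of $K$ to an oriented link, because the edges of each band are oppositely oriented. Seifert's algorithm, carried out in $D$, spans this link by an oriented surface which meets the boundary of the ball only in those arcs. Attach the bands. The result is oriented, has boundary $K$ and has no closed component, so it is the required surface.

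Performing the move on the bands gives a Seifert surface for $K'$. Represent two homology classes by curves $x,y$ which cross the ball along distinct lines parallel to the cores of the bands. Each crossing of $x^+$ with $y$ keeps its sign and its upper strand. Thus *a doubled-delta move on the bands of a surface preserves its Seifert form*, and $K$ and $K'$ share a Seifert matrix.

For the converse it suffices to treat knots $K,K'$ with a common Seifert matrix. They bound surfaces $F,F'$ with isomorphic Seifert forms $V,V'$. Up to a fixed sign, $V(x,y)-V(y,x)$ is the intersection number of $x$ and $y$. So by (S) the isomorphism is induced by an orientation-preserving diffeomorphism $h:F\to F'$.

Write $F$ as a disk $E$ with $n$ thin bands, and transfer this decomposition to $F'$ by $h$. After isotopies of the two surfaces, we may assume that $E$ is a hemisphere of the projection sphere with its positive side up, that $h$ is the identity on $E$, and that all bands lie over the other hemisphere $D$. The oriented cores of the bands give tangle diagrams $T,T'$ with the same endpoints.

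Close the $i$th core by an arc in $E$ to get a curve $a_i$ on $F$. For $i<j$, compute $\operatorname{lk}(a_i^+,a_j)$ by counting the crossings at which $a_j$ is on top. There are none over $E$, so the count is $\ell_{ij}(T)$. The same applies to $F'$, and therefore
$$\ell_{ij}(T)=V(a_i,a_j)=V'(ha_i,ha_j)=\ell_{ij}(T').$$

By Theorem C, Reidemeister and delta moves take $T$ to $T'$. Carry the bands along with their cores. A Reidemeister move becomes an isotopy of the surface. A delta move becomes a doubled-delta move, once any twists have been slid out of its disk.

We arrive at a surface $F''$ with the same disk and cores as $F'$, and its Seifert form is still $V$. The $i$th bands of $F''$ and $F'$ are attached to $E$ in the same way, so they differ by a number of full twists. Up to sign this number is $V(a_i,a_i)-V'(ha_i,ha_i)=0$. Hence $F''$ is isotopic to $F'$, and its boundary is $K'$. $\square$

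*Proof of Theorem C:* The $\ell_{ij}$ are invariant. Indeed, a first Reidemeister move involves only one arc, a second involves two crossings of opposite signs with the same upper strand, and a triangle move changes no sign or upper strand.

For completeness of the invariant, travel along arcs $1,\dots,n$ in turn. Call a crossing *ascending* if it is first met as an undercrossing, and *descending* otherwise. Name each ascending crossing by a letter, which carries the sign of the crossing. Let $w_i$ be the word formed by the letters met along arc $i$. The *code* of the diagram is $(w_1,\dots,w_n)$, up to renaming the letters. Each letter occurs twice in the code, and descending crossings are not recorded at all. By definition, $\ell_{ij}$ is the sum of the signs of the letters common to $w_i$ and $w_j$.

**Lemma D.** *Diagrams with the same code are delta-equivalent.*

To prove this, take a small disk around each ascending crossing. The oriented picture in such a disk is determined by the sign. After a planar isotopy, therefore, the two diagrams coincide in these disks, letter for letter, and also near the endpoints. Since the words agree, the two projections have parametrizations $\gamma_0,\gamma_1$ which agree on short intervals around the endpoints and around all visits to ascending crossings. Put the homotopy
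$$\gamma_t=(1-t)\gamma_0+t\gamma_1$$
in general position, without changing it on these intervals or at $t=0,1$. As in the proof of Reidemeister's theorem, the curves then move by planar isotopy except at finitely many times. At each of these a curl appears or disappears, a bigon appears or disappears, or the curves pass through a triple point.

At every other time, make $\gamma_t$ into a diagram by keeping the stationary, lettered crossings ascending and making all other crossings descending. At $t=0,1$ this gives the original diagrams. Each crossing keeps its upper strand for as long as it exists, because the two visits to it cannot change order.

A curl gives a first Reidemeister move. The lettered crossings are transverse at all times, so the two crossings which appear or disappear with a bigon are both descending. The earlier of the two short strands involved is thus on top at both, and we have a second Reidemeister move. A triple point gives a triangle move, which is a third Reidemeister move or a delta move. This proves the lemma.

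We are now free to redraw a diagram from its code. Place the lettered crossings, with their correct signs, in any disjoint small pictures in $D$. Join the strands of these pictures to one another and to the endpoints in the order given by the code, using arcs in general position outside the pictures. Make every unlettered crossing descending. By Lemma D the result is delta-equivalent to the original diagram. Suitable pictures allow three changes of the code within a delta-equivalence class.

(1) *Replace two adjacent distinct letters $xy$ by $yx$.* Draw three strands forming a triangle with vertices $x$, $y$ and an unlettered crossing. The strand through $x$ and $y$ carries the subword $xy$, and the other two strands carry the other occurrences of $x$ and $y$. The code determines the order in which the three strands are traveled, and so which is on top at each vertex. Orient the latter two strands so that $x$ and $y$ have the correct signs. A triangle move reverses the order of the two crossings on each strand. Since the third crossing is not recorded, the only change in the code is from $xy$ to $yx$.

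(2) *Delete a subword $xx$.* Draw $x$ as an ascending curl, to the left or to the right according to its sign. Remove it by a first Reidemeister move.

(3) *Delete a subword $xy$ from two different words which both contain it, if $x$ and $y$ have opposite signs.* Draw two strands running in the same direction and forming a bigon with vertices $x,y$, with the later strand on top at both. This picture or its reflection has the correct signs. Remove the bigon by a second Reidemeister move.

By (1), each word can be rearranged at will. Using (2), remove every letter which occurs twice in one word. Using (3), cancel letters of opposite signs common to $w_i$ and $w_j$. For each $i<j$ there remain exactly $|\ell_{ij}|$ common letters, all with the sign of $\ell_{ij}$. Name them $(i,j,1),\dots,(i,j,|\ell_{ij}|)$ and sort each word lexicographically. The resulting code depends only on the numbers $\ell_{ij}$, and Lemma D finishes the proof. $\square$

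*Proof that S-equivalent knots share a Seifert matrix:* This is needed only to reconcile the two definitions. A proof by tube-equivalence of Seifert surfaces is sketched in [11]. We deduce it instead from Theorem A, by the familiar device of making successive local moves simultaneous (compare [6]).

We claim that knots related by $m$ doubled-delta moves can be positioned so that they differ by moves in $m$ disjoint balls. Suppose that $K_0$ and $K_m$ are so positioned, and that a move in one more ball takes $K_m$ to $K_{m+1}$. Each of these $m+1$ balls meets $K_m$ in a six-strand braid, so as a pair it is a copy of $(D^2,\text{six points})\times I$. It can therefore be shrunk, by an ambient isotopy preserving $K_m$, into any neighborhood of an arc through the six points in one level.

Move the new arc off the $m$ old ones, first by sliding its six points along $K_m$ and then by general position. Then shrink the old balls and, separately, the new one, until all are disjoint. These isotopies preserve $K_m$, so reversing the old moves still gives a knot isotopic to $K_0$, and the new move still gives a knot isotopic to $K_{m+1}$. The claim follows by induction.

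Now let $K$ and $K'$ be S-equivalent. By Theorem A and the claim, they differ by doubled-delta moves in disjoint balls. Join these into a single ball by thin tubes which miss the knot and the bands. The construction at the start of the proof of Theorem A works for any number of bands, so it gives a Seifert surface for $K$ which meets each of the original balls in just its three bands. Performing all the moves on this surface gives a Seifert surface for $K'$ with the same Seifert form. $\square$
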